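# GAUSSIAN UNIVERSALITY FOR GROWTH MODELS IN A RANDOM ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study last passage growth of an interface over the integer lattice, when each site has its own randomly chosen law of increments. These laws are arbitrary, subject to a uniform exponential moment bound. We prove that the height, centered by the asymptotic shape and divided by the square root of time, has a limit law in every direction of the pure regime. The limit is normal wherever the shape is differentiable, hence in all but countably many directions. Gravner, Tracy and Widom obtained such a result for Bernoulli increments from a determinantal formula. Our proof uses no exact solution, and it covers queues in series with general service times and the totally asymmetric exclusion process with site disorder. The main step is a variational formula that determines the height, in any fixed environment, with an error below the diffusive scale.

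*Mathematics Subject Classification.* Primary 60K35. Secondary 60F05, 60K37, 82B44.

*Keywords:* growth model, quenched disorder, time constant, fluctuations, central limit theorem, exclusion process.

## 1. Introduction

The existence of an asymptotic shape for a random growth process usually follows from subadditivity and needs few assumptions. Limit laws for the fluctuations about the shape are much harder to obtain. They are expected to be insensitive to the distribution of the noise, yet in a generic direction the known ones rest on exact formulas.

Growth in a random environment is a case in point. Gravner, Tracy and Widom ([GTW1]) analyzed *Oriented Digital Boiling* (ODB), in which the height above $x$ makes Bernoulli jumps with a random probability $p_x$. In a range of directions that they called the *pure regime*, they proved that the height is asymptotically normal on the scale $t^{1/2}$, and that fluctuations of this size come from the environment alone. In the *composite regime* the shape is linear and the extreme values of $p_x$ dominate ([GTW2]). The analysis starts from a Fredholm determinant, which is lost once the jump law is changed. The purpose of this paper is to show that the Gaussian law does not depend on it.

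Let $S$ be one of the sets $\{0,1\}$, $\{-1,1\}$, $\{-1,0,1\}$. The *environment* $\mu=(\mu_x)_{x\in\mathbf Z}$ is an i.i.d. sequence of random probability measures on $\mathbf R^S$. We assume that, for some constant $K$, almost surely
$$
\int e^{|\varepsilon|/K}\,d\mu_x(\varepsilon)\le 2,\qquad\text{where }|\varepsilon|=\max_{z\in S}|\varepsilon(z)|.\tag{1.1}
$$
Given $\mu$, let $\varepsilon_{t,x}$, $t\ge0$, $x\in\mathbf Z$, be independent, with $\varepsilon_{t,x}$ distributed according to $\mu_x$. The height starts from $h_0(0)=0$ and $h_0(x)=-\infty$ for $x\ne0$, and evolves by
$$
h_{t+1}(x)=\max_{z\in S}\{h_t(x-z)+\varepsilon_{t,x-z}(z)\}.\tag{1.2}
$$
We write $P_\mu$ and $E_\mu$ for probability and expectation given $\mu$, and $\langle\,\cdot\,\rangle$ for the average over $\mu$. When $S=\{-1,1\}$, we consider $h_t(x)$ only for even $t-x$.

In the following three examples, $\varepsilon_{t,x}$ is determined by a single variable $\xi_{t,x}$.

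- *ODB with general jumps:* $S=\{0,1\}$, $\varepsilon(0)=\xi$, $\varepsilon(1)=0$. Bernoulli $\xi$ gives the model of [GTW1].
- *Queues in series:* $S=\{0,1\}$, $\varepsilon(0)=\varepsilon(1)=\xi$. This is the corner growth model in which each row has its own weight distribution.
- *Exclusion with site disorder:* $S=\{-1,1\}$, $\varepsilon(\pm1)=\xi$, with $\xi_{t,x}$ exponential of mean $p_x$. Start the totally asymmetric exclusion process with particles on the sites $x\le0$, and let jumps from $x$ occur at rate $1/p_x$. The $k$th particle then leaves $x$ at time $h_t(x)+\xi_{t,x}$, where $t=x+2(k-1)$.

The second example is solvable for exponential and geometric weights ([SK], [Emr]). For general weights, Lin and Seppäläinen ([LS]) studied its shape. The third has no known exact solution, and even its invariant measures are not explicit. Work on it has concentrated on hydrodynamics ([Sep]) and on the plateau of the flux ([Kru], [BB], [Sly]).

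A *path* $\pi$ is a space–time lattice path with spatial steps in $S$. A step $z$ taken from $(t,x)$ has weight $\varepsilon_{t,x}(z)$. We write $\varepsilon(\pi)$ for the total weight and $|\pi|$ for the duration, so that $h_t(x)$ is the largest weight of a path from $(0,0)$ to $(t,x)$. A *loop* is a path that ends at the site where it began. The best growth rate available without traveling is
$$
b=\operatorname*{ess\,sup}_\mu\ \sup_{k\ge1}\frac{E_\mu h_k(0)}{k}.
$$
By (1.1), $b\le K\log 6$. When $S=\{0,1\}$, it is the essential supremum of $E_\mu\varepsilon_{0,0}(0)$.

For $\lambda>b$, the *score* of $\pi$ is $\varepsilon(\pi)-\lambda|\pi|$. A *crossing* of an integer interval $I=[x,y)$ is a path from site $x$ to site $y$ that stays in $I$ until its last step. Define
$$
F_I(\lambda)=E_\mu\max\{\varepsilon(\pi)-\lambda|\pi|:\ \pi\text{ crosses }I,\text{ starts at time }0,\ |\pi|\le|I|^2\},
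$$
with $F_\emptyset=0$, and put $F_n=F_{[0,n)}$. The bound on the duration is only a convenience. The function $F_I$ is convex in $\lambda$ and depends only on the environment in $I$.

Our first result describes the shape.

**Theorem 1.** *Almost surely, $F_n/n$ converges on $(b,\infty)$ to a deterministic convex function $\Lambda$. Let $\beta_c=-\Lambda'(b+)\in[1,\infty]$, and assume that $\beta_c>1$. If $t/n\to\beta>1$, then almost surely*
$$
\frac{h_t(n)}n\to c(\beta)=\inf_{\lambda>b}\{\lambda\beta+\Lambda(\lambda)\}.
$$

The concave function $c$ is linear, with slope $b$, on $[\beta_c,\infty)$. We call the remaining range $1<\beta<\beta_c$ the pure regime. The next theorem is the main result of the paper.

**Theorem 2.** *The limit $\sigma^2(\lambda)=\lim\operatorname{Var}(F_n(\lambda))/n$ exists for every $\lambda>b$. Let $1<\beta<\beta_c$ and $t=\beta n+o(\sqrt n)$. If $c$ is differentiable at $\beta$, then*
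$$
\frac{h_t(n)-c(\beta)n}{\sqrt n}\ \xrightarrow{d}\ N\big(0,\sigma^2(c'(\beta))\big).
$$
*At each of the remaining $\beta$, of which there are at most countably many, the left side converges in distribution to the minimum of two centered jointly normal variables. In both cases all moments converge.*

In the Bernoulli case, the parameters of [GTW1] are $\alpha=1/(\beta-1)$, $a=c'(\beta)$ and $\tau^2=\sigma^2(a)$. Our pure regime also contains their deterministic regime, where $\sigma=0$.

Theorem 2 is derived from a statement about a fixed environment. Call $\mu$ *admissible* if (1.1) holds at every site and, for all $x$ and $k$, the expected largest weight of a loop of duration $k$ at $x$ is at most $bk$. Almost every environment is admissible.

**Theorem 3.** *Fix $b<\lambda_-<\lambda_+$ and $A>0$. There is an $n_0$ such that the following holds for $n\ge n_0$, $n\le t\le n^2$ and every admissible $\mu$. Let*
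$$
G=\min_{\lambda_-\le\lambda\le\lambda_+}\{\lambda t+F_n(\lambda)\},
$$
*and assume that $\lambda_\pm t+F_n(\lambda_\pm)\ge G+\sqrt n$ for both signs. Then*
$$
P_\mu\Big(|h_t(n)-G|>\frac{\sqrt n}{(\log n)^A}\Big)\le n^{-A}.
$$

The minimization over $\lambda$ takes the place of the saddle point equations in [GTW1].

Finally, we check that the pure regime is nonempty and the limit nondegenerate when the disorder is a random speed.

**Theorem 4.** *Let $\xi_{t,x}=p_x\zeta_{t,x}$. Here the $p_x$ are i.i.d., positive, bounded and nonconstant. The $\zeta_{t,x}$ are i.i.d., independent of the $p_x$, nonnegative and nonconstant, and have an exponential moment; in the third example they are exponential with mean one. Then $\beta_c>1$ in all three examples. In the second and third,*
$$
\sigma^2(\lambda)\ge(E\zeta)^2\operatorname{Var}(p)\qquad\text{for all }\lambda>b.
$$
*In the first, the variance $\sigma^2(c'(\beta))$ in Theorem 2 is positive unless $c(\beta)$ equals its largest possible value $(\beta-1)\operatorname{ess\,sup}\xi$.*

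Gaussian limits without solvability are known in geometries that are essentially one–dimensional, such as thin cylinders ([CD]), where the passage time splits into independent pieces. Here the path is free to wander, and we must show that splitting it costs only $o(\sqrt n)$. Alexander's method ([Ale]) gives errors larger than $\sqrt n$. The concentration on the scale $\sqrt{n/\log n}$ from [BKS] and [BR] does not suffice either, because a union bound uses up the logarithm. Power savings were obtained in [BSS] and [AB] under rotational invariance, and a companion to [AB] treats lattice models under an unverified curvature hypothesis. Neither assumption is available to us, and we need a bound that is uniform in the environment.

Section 2 proves such a bound by gaining one logarithm on each of many scales. The averaging over shifts comes from [BKS], and its repeated use in an induction on scales appears in [AB]. We realize the shifts by inserting and deleting time steps, and we smooth the maximum so that no information about the shape is needed. The smoothing is a reweighted form of the exponential mechanism of [MT]. It is combined with a logarithmic Sobolev inequality for functions with bounded ratios, in the spirit of [TY], and with the entropy bound of [FS]. Section 3 proves Theorem 3, and Section 4 the other three theorems.

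## 2. Concentration in a fixed environment

In this section and the next, $\mu$ is a fixed admissible environment, dropped from the notation, and $\lambda\in[\lambda_-,\lambda_+]$. We take $n$ large. Constants $C$ may depend on $K$, $b$, $\lambda_\pm$ and on fixed exponents, but not on $\mu$, $\lambda$ or $n$.

A quantity is *negligible* if it is $O(n^{-A})$ for every $A$, with the same uniformity. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. All the maxima we consider have moments bounded by powers of $n$, so such complements contribute negligibly to expectations.

We use three standard facts about a function $f$ of $k$ independent variables (see [BLM]). Let $E_i$ integrate out the $i$th variable, let $D_i=1-E_i$, and let $\|\cdot\|$ be the $L^2$ norm.

- *Bounded differences:* if each variable changes $f$ by at most $d$, then $P(|f-Ef|>u)\le2e^{-2u^2/(kd^2)}$.
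- *Efron–Stein:* $\operatorname{Var}f\le\sum_i\|D_if\|^2$.
- *Tensorization of entropy:* $\operatorname{Ent}(f^2)\le\sum_iE\operatorname{Ent}_i(f^2)$.

The same notation $E_B$, $D_B$ is used for a group $B$ of variables. These operators all commute. A *row* is the collection of weights with a given time coordinate. Put
$$
M=(\log n)^{11},\qquad\kappa=(\lambda_--b)/2.
$$

**Lemma 2.1.** *The following event $\mathcal G$ holds w.o.p. For all $0\le t\le3n^2$ and $-1\le x\le n+1$, we have $|\varepsilon_{t,x}|\le M$, and every loop $\pi$ starting at $(t,x)$ has score at most $M-\kappa|\pi|$.*

*Proof.* The loops of duration $k$ from $(t,x)$ involve at most $k^2$ of the vectors $\varepsilon$. Truncate the weights to $[-k^{1/4},k^{1/4}]$. This changes something with probability at most $2k^2e^{-k^{1/4}/K}$, and it changes the expected maximum by $O(1)$. By admissibility and bounded differences over the rows, the largest loop weight exceeds $(b+\kappa)k$ with probability at most $Ce^{-k^{1/4}/C}$. The sum of these bounds over $k\ge(\log n)^8$ is negligible. For shorter loops, it is enough that w.o.p. all the weights involved are at most $(\log n)^2$ in absolute value. $\square$

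Cut a path from $x$ to $y\ge x$ at its last visits to $x,\dots,y-1$. It splits into $y-x+1$ loops and $y-x$ single steps. Hence on $\mathcal G$, for $0\le x\le y\le n$ and times up to $3n^2$,
$$
\varepsilon(\pi)-\lambda|\pi|\le CM(y-x+1)-\kappa|\pi|.\tag{2.1}
$$
The straight crossing, which always steps to the right, has score at least $-CM(y-x)$.

The rest of this section proves the following proposition.

**Proposition 2.2.** *Fix $A$, and let $\Delta=\sqrt n/(\log n)^A$. Let $I\subset[0,n)$, and consider crossings of $I$ that start at time $0$ and have duration at most $n^2$.*

(a) *W.o.p. the largest score is within $\Delta$ of $F_I(\lambda)$.*

(b) *Let $\Delta\le\delta\le\sqrt n$. Suppose that, with probability at least $n^{-10}$, some crossing of duration $s$ has score at least $F_I(\lambda)-\delta$. Then w.o.p. some crossing with duration within $4\delta$ of $s$ has score at least $F_I(\lambda)-3\delta$.*

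We need two general lemmas. The first smooths a maximum while keeping control of the law of the maximizer.

**Lemma 2.3.** *Let $Y_1,\dots,Y_d$ be bounded random variables, let $Z=\max_yY_y$, and let $J$ be a random index with $Y_J=Z$. Put $\nu_y=P(J=y)$, and discard the indices with $\nu_y=0$. For every $\theta>0$ there are constants $g_y\le0$ such that*
$$
\tilde Z=\theta\log\sum_ye^{(Y_y+g_y)/\theta},\qquad q_y=e^{(Y_y+g_y-\tilde Z)/\theta}
$$
*satisfy $E|\tilde Z-Z|\le2\theta\log d$ and $Eq_y\le2\nu_y$.*

*Proof.* For any $g\le0$ we have $Z+g_J\le\tilde Z\le Z+\theta\log d$. Thus the function $g\mapsto E\tilde Z-2\sum\nu_yg_y$ is at least $EZ+\sum\nu_y|g_y|$, and it attains its minimum on $\{g\le0\}$. Take $g$ to be a minimizer. Comparison with $g=0$ gives $E|g_J|\le\theta\log d$, and the first claim follows. Every coordinate may be decreased, so the partial derivatives $Eq_y-2\nu_y$ are nonpositive. $\square$

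On a finite product of probability spaces, let $T_u=\exp(-u\sum_iD_i)$. This operator keeps each coordinate with probability $e^{-u}$ and resamples it otherwise.

**Lemma 2.4.** *Suppose that $0\le f\le1$, and that $f(\omega)\le e\,f(\omega')$ whenever $\omega$ and $\omega'$ differ in one coordinate. Then $\|T_1f\|^2\le(Ef)^{17/16}$.*

*Proof.* We may assume that $f>0$. By coupling, $g=T_uf$ satisfies the same ratio bound. Therefore
$$
\operatorname{Ent}_i(g^2)\le\frac{\operatorname{Var}_i(g^2)}{E_i\,g^2}\le4e^2\operatorname{Var}_i(g).
$$
Jensen's inequality for the measure $g^2\,dP/Eg^2$, followed by tensorization, gives
$$
Eg^2\,\log\frac{Eg^2}{(Eg)^2}\le\operatorname{Ent}(g^2)\le4e^2\sum_i\|D_ig\|^2=-2e^2\frac d{du}Eg^2.
$$
So $y(u)=\log(\|T_uf\|^2/(Ef)^2)$ satisfies $y'\le-y/(2e^2)$. It remains to note that $y(0)\le\log(1/Ef)$ and $\exp(-1/(2e^2))<15/16$. $\square$

We now set up the proof of the proposition. If $I$ is empty, or if $|I|=1$ and $S=\{-1,1\}$, there is only one crossing and the claims are clear. In all other cases a path can *wait*: from any site of $I$ it can make a loop of any even duration inside $I$.

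Truncate the weights to $[-M,M]$, and let $\omega=(\omega_t)_{t\ge0}$ be the rows of truncated weights above $I$. These rows are i.i.d. Let $N$ be a power of two with $nM^2\le N<2nM^2$. Let $\varphi$ be either $0$ or the penalty $\varphi(\tau)=|\tau-s|$, and define
$$
Z(\omega)=\max\{\omega(\pi)-\lambda|\pi|-\varphi(|\pi|):\ \pi\text{ crosses }I\text{ from time }0,\ |\pi|\le N\}.
$$
From now on $\pi$ denotes the maximizer, with ties broken by a fixed order. We write $Z^0$ for $Z$ when $\varphi=0$. One row changes $Z$ by at most $2M$. Abbreviate $F=F_I(\lambda)$, and set $a_0=F-n^{3/5}$.

On $\mathcal G$, by (2.1), a crossing with score at least $a_0-n^{1/4}$ has duration at most $CMn\le N/2$. So $\max(Z,a_0)$ is unaffected on $\mathcal G$ if we undo the truncation and allow durations up to $n^2$. Moreover,
$$
|EZ^0-F|\le CM^3.\tag{2.2}
$$
Indeed, on $\mathcal G$ the two maxima being averaged coincide if $|I|\ge M^2$, and both are $O(M^3)$ otherwise.

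The next lemma shows that, because $\lambda>b$, the maximizer rarely lingers.

**Lemma 2.5.** *W.o.p. $\omega$ has the following property. If $Z\ge a_0-n^{1/4}$, then $|\pi|\le N/2$, and for every integer $k\in[M^2,n^{1/5}]$ the path $\pi$ contains at most $NM^3/k^2$ loops of duration at least $k$ that do not overlap in time.*

*Proof.* The first assertion was just noted. Let $Q=\lceil NM^3/k^2\rceil$, so that $Qk\ge n^{4/5}$. Suppose that $\mathcal G$ holds, that $Z\ge a_0-n^{1/4}$, and that $\pi$ has $Q$ such loops. Each has score at most $-\kappa k/2$. Erase them, and delete the corresponding rows of $\omega$. For the resulting sequence $\omega'$,
$$
Z^0(\omega')\ge F-2n^{3/5}+\kappa Qk/2\ge EZ^0+\kappa Qk/4.
$$
For a fixed choice of the $Q$ time intervals, $\omega'$ has the law of $\omega$. By bounded differences, this inequality then has probability at most $2\exp(-Q^2k^2/(CNM^2))\le2e^{-QM/C}$. There are at most $(N+1)^{2Q}$ choices, so the total is negligible. $\square$

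**Lemma 2.6.** *Fix $A'$ and $A''$. Let $a_0\le a\le a'\le a+n$, and put*
$$
\psi(z)=\min(\max(z,a),a'),\qquad\Phi=\psi(Z),
$$
$$
\mathcal E=\{a-n^{1/4}\le Z\le a'+n^{1/4}\},\qquad\rho=P(\mathcal E)+n^{-A''}.
$$
*Then $\operatorname{Var}\Phi\le\rho\,n/(\log n)^{A'}$ for large $n$.*

*Proof.* For a power of two $\ell\le N$, partition the first $N$ rows into consecutive $\ell$–blocks. Let $\mathcal I(\ell)$ be the sum of $\|D_B\Phi\|^2$ over these blocks $B$. We will prove that
$$
\mathcal I(\ell^{600})\le\frac4{\log\ell}\,\mathcal I(\ell)+\frac{CM^5N\rho}{\sqrt\ell}\qquad\text{if }\ell\ge M\text{ and }\ell^{600}\le n^{1/5}.\tag{2.3}
$$

This implies the lemma. Fix an integer $j$, and let $\ell_0$ be the largest power of two with $\ell_0^{600^j}\le n^{1/5}$. It exceeds a positive power of $n$. A row can affect $\Phi$ only on $\mathcal E$, so Efron–Stein gives $\mathcal I(\ell_0)\le CM^2N\rho$. Another use of Efron–Stein and $j$ uses of (2.3) give
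$$
\operatorname{Var}\Phi\le\mathcal I(\ell_0^{600^j})\le C_jM^2N\rho\,(\log n)^{-j},
$$
and we take $j$ large.

To prove (2.3), we use the scales
$$
r=\ell^4,\qquad k=\ell^{180},\qquad w=\ell^{270},\qquad m=\ell^{600}.
$$
Let $B$ be an $m$–block. Let $T$ be the operator $T_1$ whose coordinates are the $\ell$–blocks $B'$ inside $B$. The operator $\sum_{B'}D_{B'}$ has nonnegative integer eigenvalues, and $D_B$ is the projection onto the complement of its kernel. Since $1\le4i/\log\ell+\sqrt\ell\,e^{-2i}$ for all $i\ge0$,
$$
\|D_B\Phi\|^2\le\frac4{\log\ell}\sum_{B'\subset B}\|D_{B'}\Phi\|^2+\sqrt\ell\,\|TD_B\Phi\|^2.
$$
It therefore suffices to show that
$$
\sum_B\|TD_B\Phi\|^2\le CM^5N\rho/\ell.\tag{2.4}
$$

*Step 1: rotating a block.* For $u\in\{0,r,2r,\dots,w-r\}$, let $R_u$ move the last $u$ rows of $B$ to the beginning of $B$. This map preserves the law of $\omega$ and permutes the $\ell$–blocks. We write $\operatorname{av}_u$ for the average over these $u$, and set $\bar\Phi=\operatorname{av}_u\Phi\circ R_u$.

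Let $\omega^-$ be $\omega$ with the last $u$ rows of $B$ deleted. Let $\omega^+$ be either $\omega$ or $R_u\omega$. In both cases $\omega^+$ arises from $\omega^-$ by inserting $u$ consecutive rows. Assume that $\omega^-$ has the property of Lemma 2.5. If $Z(\omega^-)>a$, its maximizer can wait during the inserted rows, unless it has already finished. This gives $Z(\omega^+)\ge Z(\omega^-)-CMw$. As $CMw\le n^{1/4}$, we have in every case
$$
\Phi(\omega^+)-\Phi(\omega^-)\ge-CMw\,1_{\mathcal E}(\omega^-).
$$
The left side has mean zero, because $\omega^+$ and $\omega^-$ have the same law. Its $L^1$ norm is thus twice that of its negative part, and so $E|\Phi\circ R_u-\Phi|\le CMw\rho$.

By bounded differences, both $\Phi$ and $\Phi\circ R_u$ are w.o.p. within $M^2\sqrt m$ of $E_B\Phi$. Hence $\|\bar\Phi-\Phi\|^2\le CM^3w\sqrt m\,\rho$. The sum of this bound over the $N/m$ blocks is at most $CM^3N\rho/\ell$. So it is enough to prove (2.4) with $\bar\Phi$ in place of $\Phi$.

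*Step 2: smoothing.* In this step and the next, the rows outside $B$ are fixed, and norms refer to $E_B$. If $\Phi$ is conditionally a.s. constant, then $D_B\bar\Phi=0$. Otherwise we call $B$ *active*. In that case $\mathcal E$ holds whatever the rows in $B$ are, since they change $Z$ by at most $2Mm\le n^{1/4}$.

Divide $B$ into windows $V_t=[t,t+r)$, where $t$ is a multiple of $r$. For each such $t$, classify the crossings by their position $y\in I$ at time $t$, with one more class for those of duration at most $t$. Let $Y_y$ be the maximum defining $Z$, restricted to a nonempty class $y$, and let $J$ be the class of $\pi$. Lemma 2.3 with $\theta=4M\ell$ produces $\tilde Z_t$ and $q_{t,y}$. We put $q_{t,y}=0$ for discarded classes, and define
$$
\Phi_t=\psi(\tilde Z_t),\qquad Q_{t,x}=\sum_{y\in I,\ |y-x|\le r}q_{t,y}.
$$
These functions have three properties.

First, $D_{V_t}(\Phi-\Phi_t)$ has $L^1$ norm at most $4\theta\log(n+1)$. By bounded differences it is w.o.p. at most $2M^2\sqrt r$ in absolute value. Thus
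$$
\|D_{V_t}(\Phi-\Phi_t)\|^2\le CM^4\ell\sqrt r=CM^4r/\ell.\tag{2.5}
$$

Second, consider the weights at one point $v=(t',x)$ with $t'\in V_t$. Changing them alters only the $Y_y$ with $y\in I$ and $|y-x|\le r$, by amounts $d_y$ with $|d_y|\le2M$. It therefore changes $\tilde Z_t$ by $\theta\log\big(1+\sum_yq_{t,y}(e^{d_y/\theta}-1)\big)$, and so
$$
|D_v\Phi_t|\le CMQ_{t,x}.\tag{2.6}
$$

Third, changing one $\ell$–block alters every $Y_y$, and $\tilde Z_t$, by at most $\theta/2$. So it changes $Q_{t,x}$ by at most a factor $e$.

*Step 3: hypercontractivity.* By Efron–Stein,
$$
\|TD_B\bar\Phi\|^2\le\sum_t\|TD_{V_t}\bar\Phi\|^2.
$$
At most $w/r$ of the windows have $[t,t+w)\not\subset B$. Together they contribute at most $CM^2w$.

For any other window, $R_u$ carries the rows in $V_t$ to the positions $V_{t+u}$. Set
$$
\Psi_t=\operatorname{av}_u\Phi_{t+u}\circ R_u,\qquad f_{t,x}=\operatorname{av}_uQ_{t+u,x}\circ R_u.
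$$
By (2.5), $\|D_{V_t}(\bar\Phi-\Psi_t)\|^2\le CM^4r/\ell$. By (2.6), $|D_v\Psi_t|\le CMf_{t,x}$ for $v\in V_t\times\{x\}$. By the third property, Lemma 2.4 applies to $f_{t,x}$. Efron–Stein over the points $v$ now yields
$$
\|TD_{V_t}\Psi_t\|^2\le\sum_v\|TD_v\Psi_t\|^2\le CM^2r\sum_x(E_Bf_{t,x})^{17/16}.
$$
Clearly $\sum_xf_{t,x}\le2r+1$. Also, Lemma 2.3 gives $E_Bf_{t,x}\le2E_B\chi_t$, where
$$
\chi_t=\max_x\ \operatorname{av}_u1\{t+u<|\pi|,\ |\pi_{t+u}-x|\le r\}.
$$
Since $y^{1/16}\le\ell^{-5}+\ell^{80}y$ for $0\le y\le1$, we conclude that
$$
\|TD_{V_t}\bar\Phi\|^2\le CM^4r/\ell+CM^2r^2\ell^{80}\,E_B\chi_t.\tag{2.7}
$$

*Step 4: summation.* We integrate over the outside rows and sum over $B$. Only active blocks contribute, and activity implies $\mathcal E$. Hence
$$
\sum_B\|TD_B\bar\Phi\|^2\le CM^4N\rho/\ell+CM^2r^2\ell^{80}\,E\Big(1_{\mathcal E}\sum_t\chi_t\Big),\tag{2.8}
$$
where $t$ runs over the multiples of $r$ in $[0,N)$.

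Call $t$ *slow* if $\pi$ has a loop of duration at least $k$ within $[t,t+w]$. If $t$ is not slow, then $\pi$ occupies any one site at no more than $k/r$ of the times $t+u$. So $\chi_t\le3rk/w$. Among the slow times we can select at least a fraction $r/w$ that are at mutual distance at least $w$, and their loops do not overlap. By Lemma 2.5, on $\mathcal E$ and outside an event of negligible probability,
$$
\sum_t\chi_t\le\frac Nr\Big(\frac{3rk}w+\frac{wM^3}{k^2}\Big)\le C\,\frac Nr\,M^3\ell^{-86}.
$$
Inserting this in (2.8) proves (2.4). $\square$

*Proof of Proposition 2.2.* Let $Z'=\max(Z,a_0)$, let $z_0$ be a median of $Z'$, and put $\eta=\Delta/(\log n)^2$. Apply Lemma 2.6 with $a'=a+\eta$ and $A'=2A+5$. For $a\ge a_0$ it gives
$$
P(Z'\le a)\,P(Z'\ge a+\eta)\le\frac{\operatorname{Var}\Phi}{\eta^2}\le\frac18\Big(P(a-\eta\le Z'\le a+2\eta)+n^{-A''}\Big).
$$
For $a<a_0$ the left side is zero. Consequently
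$$
\begin{aligned}
P(Z'\ge a+\eta)&\le\tfrac14P(Z'\ge a-\eta)+n^{-A''}&&\text{for }a\ge z_0,\\
P(Z'\le a)&\le\tfrac14P(Z'\le a+2\eta)+n^{-A''}&&\text{for }a\le z_0-\eta.
\end{aligned}
$$
Iterate each inequality $\lfloor(\log n)^2/3\rfloor$ times. As $A''$ is arbitrary,
$$
|Z'-z_0|\le\Delta\quad\text{w.o.p.}\tag{2.9}
$$

For (a), take $\varphi=0$. By (2.2) and bounded differences, $Z^0=Z'$ w.o.p. Then (2.9) gives $|z_0-F|\le2\Delta$. This proves (a) with $3\Delta$ in place of $\Delta$, which is enough since $A$ is arbitrary.

For (b), take $\varphi(\tau)=|\tau-s|$. The hypothesis and (2.9) force $z_0\ge F-2\delta$. So w.o.p. $Z'\ge F-3\delta>a_0$, and thus $Z\ge F-3\delta$. The maximizer has score at least $F-3\delta$. By (a) its score is at most $F+\delta$, so its penalty is at most $4\delta$. $\square$

## 3. A variational formula for the height

Fix $A\ge3$, and keep the notation $\Delta=\sqrt n/(\log n)^A$. The weights are stationary in time. Hence, w.o.p., both $\mathcal G$ and the conclusion of Proposition 2.2(a) hold simultaneously for all $I\subset[0,n)$ and all starting times in $[0,n^2]$. Call this event $\mathcal G_\lambda$.

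**Lemma 3.1.** *For $0\le x\le y\le z\le n$,*
$$
|F_{[x,z)}(\lambda)-F_{[x,y)}(\lambda)-F_{[y,z)}(\lambda)|\le4\Delta.
$$

*Proof.* The claim is deterministic, so we may argue on any realization in $\mathcal G_\lambda$. Follow a best crossing of $[x,y)$, and then a best crossing of $[y,z)$ from the time of arrival. By (2.1) the total duration is at most $CMn$. This gives $F_{[x,z)}\ge F_{[x,y)}+F_{[y,z)}-3\Delta$.

Conversely, cut a best crossing of $[x,z)$ at its first and last visits to $y$. The three pieces are a crossing of $[x,y)$, a loop of score at most $M$, and a crossing of $[y,z)$. This gives $F_{[x,z)}\le F_{[x,y)}+F_{[y,z)}+3\Delta+M$. $\square$

**Lemma 3.2.** *On $\mathcal G_\lambda$, take a crossing of $[0,n)$ that starts at time $0$, has duration at most $n^2$, and has score at least $F_n(\lambda)-2\Delta$. Cut it at its first and last visits to $j\in[0,n]$. Then the loop in the middle has duration at most $C\Delta$. Each of the other two pieces has score at least $F_I(\lambda)-8\Delta$, where $I$ is the interval it crosses.*

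*Proof.* By Lemma 3.1, the three scores add up to at least $F_{[0,j)}+F_{[j,n)}-6\Delta$. They are at most $F_{[0,j)}+\Delta$, $M-\kappa\tau$ and $F_{[j,n)}+\Delta$, respectively, where $\tau$ is the duration of the loop. $\square$

So far the duration has been free. To reach a prescribed time, we splice a fast crossing with a slow one.

*Proof of Theorem 3.* Let the minimum $G$ be attained at $\lambda_*$. Any path from $(0,0)$ to $(t,n)$ consists of a loop at $0$, a crossing of $[0,n)$ and a loop at $n$. So on $\mathcal G_\lambda$,
$$
h_t(n)\le\lambda t+F_n(\lambda)+2\Delta.\tag{3.1}
$$
Taking $\lambda=\lambda_*$ gives the upper bound.

For the lower bound, let $\Gamma$ be a grid of $O(n^2)$ points in $[\lambda_-,\lambda_+]$ that contains $\lambda_\pm$ and $\lambda_*$ and has gaps at most $n^{-2}$. Consider triples $(\lambda,I,s)$ with $\lambda\in\Gamma$, $I\subset[0,n)$ and $s\le n^2$. A crossing of $I$ *realizes* the triple if it has duration $s$ and $\lambda$–score at least $F_I(\lambda)-8\Delta$. Call the triple *likely* if it is realized from time $0$ with probability at least $n^{-10}$. This is a deterministic property.

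There are $O(n^6)$ triples. So the probability that some unlikely triple is realized from some starting time in $[0,n^2]$ is $O(n^{-2})$. We can therefore fix one configuration of weights in which this does not happen, and in which $\mathcal G_\lambda$ holds for every $\lambda\in\Gamma$. We use this configuration only to find two likely triples.

Let $\pi^\lambda$ be its best crossing of $[0,n)$ for the parameter $\lambda$. Its $\lambda$–score is at least $F_n(\lambda)-\Delta$, and its $\lambda_*$–score is at most $F_n(\lambda_*)+\Delta$. Together with the hypothesis of the theorem, this gives
$$
(\lambda_\pm-\lambda_*)\,(t-|\pi^{\lambda_\pm}|)\ge\sqrt n-2\Delta.
$$
Put $t_0=t-\Delta\log n$. Then $|\pi^{\lambda_-}|\ge t_0\ge|\pi^{\lambda_+}|$, so there are neighbors $\lambda,\lambda'\in\Gamma$ with $|\pi^\lambda|\ge t_0\ge|\pi^{\lambda'}|$. The $\lambda$–score and the $\lambda'$–score of any of our crossings differ by at most one. Hence both paths have $\lambda$–score at least $F_n(\lambda)-2\Delta$, and Lemma 3.2 applies to both.

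Let $s_j$ be the time at which $\pi^{\lambda'}$ first visits $j$. Let $s_j'$ be the duration of $\pi^\lambda$ after its last visit to $j$. By the bound on loops in Lemma 3.2, the sum $s_j+s_j'$ changes by at most $C\Delta$ when $j$ increases by one. It is at least $t_0-C\Delta$ at $j=0$, and at most $t_0$ at $j=n$. So for some $j$,
$$
|s_j+s_j'-t_0|\le C\Delta.
$$
By Lemma 3.2 again, the triples $(\lambda,[0,j),s_j)$ and $(\lambda,[j,n),s_j')$ are realized in our configuration. They are therefore likely.

Now return to random weights, with $\lambda$, $j$, $s_j$ and $s'_j$ fixed. Apply Proposition 2.2(b) with $\delta=8\Delta$ to the first triple at time $0$, and to the second at every starting time in $[0,n^2]$. Concatenate the resulting crossings and use Lemma 3.1. W.o.p. we obtain a crossing of $[0,n)$ with score at least $F_n(\lambda)-C\Delta$ and with duration $\tau$ such that $0\le t-\tau\le2\Delta\log n$.

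Extend it by a loop of duration $t-\tau$ on the sites $n-1$ and $n$. This is possible because $t-\tau$ is even when $S=\{-1,1\}$. On $\mathcal G$ we get
$$
h_t(n)\ge\lambda t+F_n(\lambda)-CM\Delta\log n\ge G-CM\Delta\log n.
$$
As $A$ is arbitrary, the theorem follows. $\square$

## 4. The time constant and fluctuations

The environment is now random again. Let $\|\cdot\|_\infty$ be the supremum norm on an arbitrary fixed interval $[\lambda_-,\lambda_+]\subset(b,\infty)$.

**Lemma 4.1.** *There is a deterministic convex function $\Lambda$ on $(b,\infty)$ such that*
$$
X_n=\frac{F_n-n\Lambda}{\sqrt n}
$$
*converges in distribution in $C[\lambda_-,\lambda_+]$ to a centered Gaussian process $X$. Moreover, $\sup_n\langle\|X_n\|_\infty^q\rangle<\infty$ for every $q$.*

*Proof.* Let $\mathcal D_j$ be the set of the $\lfloor n/2^j\rfloor$ intervals $[i2^j,(i+1)2^j)$ contained in $[0,n)$. For such an interval $I$, with $j\ge1$ and halves $I'$ and $I''$, put $d_I=F_I-F_{I'}-F_{I''}$. Translates of admissible environments are admissible. So Lemma 3.1 with $A=3$ gives the deterministic bound
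$$
\|d_I\|_\infty\le C\,2^{j/2}j^{-3}.\tag{4.1}
$$
For small $j$ this follows from (1.1). Since durations are at most $|I|^2$, the function $d_I$ has Lipschitz constant at most $2\cdot4^j$.

Split $[0,n)$ into dyadic intervals of decreasing lengths according to the binary expansion of $n$. By $O(\log n)$ uses of Lemma 3.1, for each fixed $k\ge0$,
$$
F_n=\sum_{I\in\mathcal D_k}F_I+\sum_{j>k}\sum_{I\in\mathcal D_j}d_I+O_k\big(\sqrt n/(\log n)^2\big),\tag{4.2}
$$
with a deterministic error bound that is uniform in $\lambda$. Define
$$
\Lambda=\langle F_1\rangle+\sum_{j\ge1}2^{-j}\langle d_{[0,2^j)}\rangle.
$$
By (4.1) and (4.2) with $k=0$,
$$
\|\langle F_n\rangle-n\Lambda\|_\infty\le C\sum_{j\ge1}\min(1,n2^{-j})\,2^{j/2}j^{-3}+o(\sqrt n)=o(\sqrt n).
$$
In particular $\Lambda$ is convex.

For fixed $j$, the functions $d_I$, $I\in\mathcal D_j$, are i.i.d. Let $U_j=n^{-1/2}\sum_{I\in\mathcal D_j}(d_I-\langle d_I\rangle)$. By Hoeffding's inequality, $U_j(\lambda)$ is subgaussian on the scale $Cj^{-3}$, and $U_j(\lambda)-U_j(\lambda')$ is subgaussian on the scale $C\min(j^{-3},4^j|\lambda-\lambda'|)$. Dudley's entropy bound gives
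$$
\langle\|U_j\|_\infty^q\rangle^{1/q}\le C_q\,j^{-5/2}.\tag{4.3}
$$
These bounds are summable. The centered $F_I$ with $|I|=1$ are bounded, i.i.d. and constant in $\lambda$, so (4.2) with $k=0$ proves the moment bound.

For fixed $k$, the process $X_n^{(k)}=n^{-1/2}\sum_{I\in\mathcal D_k}(F_I-\langle F_I\rangle)$ is a normalized sum of i.i.d. functions that are uniformly bounded and uniformly Lipschitz. By the central limit theorem and Kolmogorov's tightness criterion, it converges to a centered Gaussian process $X^{(k)}$. By (4.2) and (4.3),
$$
\limsup_{n\to\infty}\langle\|X_n-X_n^{(k)}\|_\infty\rangle\le C/k.
$$
So the laws of the $X_n$ form a Cauchy sequence in the bounded Lipschitz metric. Their limit is also the limit of the laws of the $X^{(k)}$, and is therefore centered Gaussian. $\square$

By the moment bound and the Borel–Cantelli lemma, $F_n/n\to\Lambda$ locally uniformly, almost surely. Also $\operatorname{Var}(F_n(\lambda))/n\to\operatorname{Var}X(\lambda)=\sigma^2(\lambda)$.

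Every crossing of $[0,n)$ has duration at least $n$. Hence $\Lambda(\lambda)+\lambda$ is nonincreasing and $\beta_c\ge1$. The straight crossing shows that
$$
\Lambda(\lambda)+\lambda\ge\bar\varepsilon,\qquad\text{where }\bar\varepsilon=\langle E_\mu\varepsilon_{0,0}(1)\rangle.\tag{4.4}
$$

Let $1<\beta<\beta_c$. The convex function $\lambda\beta+\Lambda(\lambda)$ is strictly decreasing near $b$, and by (4.4) it tends to infinity with $\lambda$. Its minimizers thus form a compact interval $[\lambda_1,\lambda_2]\subset(b,\infty)$. By convex duality, $\lambda_1=c'(\beta+)$ and $\lambda_2=c'(\beta-)$.

Choose $b<\lambda_-<\lambda_1$ and $\lambda_+>\lambda_2$, and let $t/n\to\beta$. For large $n$, the hypothesis of Theorem 3 holds unless $\|X_n\|_\infty\ge\sqrt n/C$, an event of negligible probability. Hence, with overwhelming probability over the environment and the weights together,
$$
\Big|h_t(n)-\min_{\lambda_-\le\lambda\le\lambda_+}\{\lambda t+n\Lambda(\lambda)+\sqrt n\,X_n(\lambda)\}\Big|\le\frac{\sqrt n}{\log n}.\tag{4.5}
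$$

*Proof of Theorem 1.* For $\beta<\beta_c$, the claim follows from (4.5) and the Borel–Cantelli lemma. Let $\beta\ge\beta_c$. Convexity gives $c(\beta)=b\beta+\Lambda(b+)$, and (3.1) gives $\limsup h_t(n)/n\le c(\beta)$.

For the lower bound, fix $\delta>0$ and $\beta'\in(1,\beta_c)$. Take $t'=\beta'n+O(1)$ with $t-t'$ even. Write $H(u,x;u',y)$ for the largest weight of a path from $(u,x)$ to $(u',y)$. By the definition of $b$ and ergodicity, there are almost surely $x\ge0$ and $k$ with $E_\mu H(0,x;k,x)\ge(b-\delta)k$.

For $n>x$, a best path from $(0,0)$ to $(t',n)$ visits $x$ at some time $u$, and
$$
h_t(n)\ge H(0,0;u,x)+H(u,x;u+t-t',x)+H(u+t-t',x;t,n).
$$
By truncation and bounded differences, w.o.p. all finite $H$ with endpoints in $[0,t]\times[0,n]$ are within $n^{2/3}$ of their $E_\mu$–means. For each fixed $u$, the middle term has mean at least $(b-\delta)(t-t')-O(1)$, and the last term has the same mean as $H(u,x;t',n)$. Therefore
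$$
\liminf h_t(n)/n\ge c(\beta')+(b-\delta)(\beta-\beta').
$$
Let $\delta\downarrow0$ and $\beta'\uparrow\beta_c$, and use the continuity of the concave function $c$ on $(1,\infty)$. $\square$

*Proof of Theorem 2.* By (4.5), outside an event of negligible probability,
$$
\frac{h_t(n)-c(\beta)n}{\sqrt n}=\min_{\lambda_-\le\lambda\le\lambda_+}\Big\{\sqrt n\,\big(\lambda\beta+\Lambda(\lambda)-c(\beta)\big)+X_n(\lambda)\Big\}+o(1).
$$
The coefficient of $\sqrt n$ is continuous, vanishes on $[\lambda_1,\lambda_2]$, and is positive elsewhere. By Lemma 4.1 and the Skorohod representation, the right side converges in distribution to $\min_{[\lambda_1,\lambda_2]}X$. It is bounded in absolute value by $\|X_n\|_\infty+1$, so all moments converge too.

If $c$ is differentiable at $\beta$, then $\lambda_1=\lambda_2=c'(\beta)$ and the limit is $X(c'(\beta))$.

Otherwise $\Lambda$ is affine on $[\lambda_1,\lambda_2]$. Then each $X_n$ is convex there, and hence so is $X$. For $\lambda,\lambda'$ in this interval, the variable
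$$
X(\lambda)+X(\lambda')-2X\big((\lambda+\lambda')/2\big)
$$
is nonnegative and has mean zero, so it vanishes. Thus $X$ is affine on $[\lambda_1,\lambda_2]$, and the limit is $\min(X(\lambda_1),X(\lambda_2))$. A concave function has at most countably many corners. $\square$

*Proof of Theorem 4.* To prove $\beta_c>1$, we show that $\Lambda(\lambda)+\lambda$ is not constant.

A crossing of $[0,n)$ of duration $n+k$ consists of one last exit from each site and $k$ other steps. So there are at most $\binom{n+k}k3^k$ of them. Sum their exponential moments of order $u\in(0,1/K]$ and apply Jensen's inequality. For large $\lambda$ this gives
$$
\Lambda(\lambda)+\lambda\le\frac1u\big\langle\log E_\mu e^{u\varepsilon_{0,0}(1)}\big\rangle-\frac1u\log(1-6e^{-u\lambda}).
$$
Let $\lambda\to\infty$ and then $u\to0$. With (4.4), we find that $\Lambda(\lambda)+\lambda\to\bar\varepsilon$.

It remains to see that (4.4) is strict for some $\lambda$. Consider a path that steps right, except that on first reaching a site $x\ge1$, at time $t$, it may make one detour.

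- In the first example it waits one step if $\xi_{t,x}>\lambda$.
- In the second it waits one step if $\xi_{t+1,x}>\lambda$.
- In the third it steps left and returns if $\xi_{t+1,x-1}>2\lambda$.

Given $\mu$, both $\xi_{t,x}$ and the inspected weight are independent of the arrival time. So the expected gain per site over the straight crossing is at least $E(\xi-\lambda)_+$ in the first two examples, and at least $E(\xi-2\lambda)_+$ in the third. Here $E$ averages over both $p$ and $\zeta$. The last gain is always positive. In the first two examples $b=(\operatorname{ess\,sup}p)E\zeta<\operatorname{ess\,sup}\xi$, so the gain is positive for $\lambda$ near $b$.

We turn to the variance. For $p\ge0$, let $g_j(p)$ be the average of $F_n(\lambda)$ when $p_j$ is set equal to $p$. This function is convex and nondecreasing. By orthogonality,
$$
\operatorname{Var}F_n(\lambda)\ge\sum_{j=0}^{n-1}\operatorname{Var}g_j(p_j).\tag{4.6}
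$$

In the second and third examples, the best crossing for $p_j=0$ can be chosen independently of the variables $\zeta_{t,j}$, and it collects at least one of them. Hence $g_j(p)\ge g_j(0)+pE\zeta$. By convexity, all slopes of $g_j$ are at least $E\zeta$. So $\operatorname{Var}g_j(p_j)\ge(E\zeta)^2\operatorname{Var}(p)$, and (4.6) gives the claim.

In the first example, let $a_n=\langle F_n(\lambda)\rangle+\lambda n$ and $j\ge1$. When $p_j=0$, a path can do its waiting at $j-1$ instead of at $j$ without losing weight. Now delete the site $j$, and move the weights to its right one time step earlier. This gives
$$
g_j(0)+\lambda n\le a_{n-1}+o(1),
$$
uniformly in $j$. The error comes from the change in the bound on the duration, and is negligible by (2.1). Thus $\gamma_j=\langle g_j(p)-g_j(0)\rangle\ge a_n-a_{n-1}-o(1)$.

The ratio $(g_j(p)-g_j(0))/p$ is nondecreasing. Chebyshev's correlation inequality, under the size–biased law of $p$, gives
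$$
\operatorname{Cov}(g_j(p),p)\ge\gamma_j\operatorname{Var}(p)/\langle p\rangle.
$$
Also $\limsup(a_n-a_{n-1})\ge\Lambda(\lambda)+\lambda\ge0$. By the Schwarz inequality and (4.6),
$$
\sigma^2(\lambda)\ge(\Lambda(\lambda)+\lambda)^2\,\frac{\operatorname{Var}(p)}{\langle p\rangle^2}.
$$
Suppose that the right side vanishes at $\lambda=c'(\beta)$. Then $E(\xi-\lambda)_+=0$ by the detour bound. Hence $c(\beta)=\lambda(\beta-1)\ge(\beta-1)\operatorname{ess\,sup}\xi$, which is the excluded case. $\square$

**Remark 1.** Let $1<\beta<\beta_c$, and suppose that $\lambda=c'(\beta)$ exists. For $t=\beta n+s\sqrt n+O(1)$, the proof of Theorem 2 gives the limit $X(\lambda)+s\lambda$. In the exclusion process with site disorder, let $J_n$ be the number of particles that have left the site $n$ by time $c(\beta)n$. Inverting the passage times, we obtain a central limit theorem for the current:
$$
\frac{J_n-(\beta-1)n/2}{\sqrt n}\ \xrightarrow{d}\ N\Big(0,\frac{\sigma^2(\lambda)}{4\lambda^2}\Big),\qquad\sigma^2(\lambda)\ge\operatorname{Var}(p).
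$$

**Remark 2.** We have not shown that $c$ has no corners. For the corner growth model without disorder, differentiability is proved in [JRS] by a method from [Ope]. We expect the exceptional set in Theorem 2 to be empty for the models of Theorem 4.

**Remark 3.** In the Bernoulli case, [GTW1] also shows that the fluctuations in a fixed environment have order $n^{1/3}$ and a Tracy–Widom limit. Theorem 3 gives only an upper bound on these fluctuations. We do not treat their limit law, or the fluctuations in the composite regime, for general weights.
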